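# A short proof that XOR can send an ergodic measure of full support to a point mass

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hellouin de Menibus, Salo and Törmä proved that there is an ergodic measure of full support whose images under the XOR cellular automaton converge to the point mass on the zero configuration. We give a short proof in which the measure is a coding of the dyadic odometer, so that shift invariance and ergodicity are automatic. The rest uses only the Borel–Cantelli lemmas and a union bound. In a separate section we show that the measure can instead be taken weakly mixing, which answers a question of the same authors.

## 1. Introduction

Let $\sigma$ be the shift on $\{0,1\}^{\mathbb Z}$ and let $F$ be the XOR automaton, $(Fx)_i=x_i+x_{i+1} \bmod 2$. For a word $u$, let $[u]$ be the set of configurations in which $u$ occurs at position $0$. A shift-invariant probability measure $\mu$ has *full support* if $\mu([u])>0$ for every $u$. Let $\delta_0$ be the point mass on the all-zero configuration.

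**Theorem 1** (Hellouin de Menibus, Salo and Törmä [1, Theorem 2])**.** *There is a shift-invariant ergodic probability measure $\mu$ of full support such that $F^t\mu\to\delta_0$ in the weak-∗ topology as $t\to\infty$.*

**The previous proof.** This is the main result of [1], and the proof there is the only one I know. It samples a configuration outward from an anchor cell through a hierarchy of blocks. The children of each block are either copies of one another or independent samples. Shift invariance needs an induction showing that the law does not depend on the anchor. Ergodicity, the longest step, needs a correlation estimate based on comparing mixed-radix expansions.

**What is new.** Section 2 proves Theorem 1 without either of these steps. As observed in [1], the statement is easy if ergodicity is dropped: take a random configuration of period $2^N$, where $N$ is an unbounded random integer. We use the same recipe, but compute $N$ from the binary digits of the odometer coordinate, in such a way that each high digit is unlikely to be read. This also shows that the example can be a factor of the dyadic odometer.

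Section 3 is not needed for Theorem 1. It uses a different construction to answer [1, Question 2], which asks whether $\mu$ can be weakly mixing.

**Theorem 2.** *The measure in Theorem 1 can be chosen weakly mixing.*

**Borrowed ideas.** The use of local periodicity along an odometer comes from [1]. The sequence $(a_n)$ below is obtained by Propp and Wilson's coupling from the past [2]. Benjamini, Schramm and Wilson [3] used coalescing pointers to build Boolean functions whose input bits are all unlikely to be read. No result from these papers is assumed.

## 2. Proof of Theorem 1

Let
$$S_k=\{x: x_i=x_{i+2^k}\text{ for all }0\le i<2^k\}.$$
Modulo $2$ we have $F=1+\sigma$, hence $F^{2^k}=1+\sigma^{2^k}$. If $x\in S_k$, then $F^{2^k}x$ vanishes on $[0,2^k)$, so $(F^tx)_0=0$ for $2^k\le t<2^{k+1}$. For these $t$ we therefore have $F^t\mu([1])\le 1-\mu(S_k)$. Consequently, for shift-invariant $\mu$,
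$$\mu(S_k)\to1\quad\text{implies}\quad F^t\mu\to\delta_0. \tag{1}$$

### The construction

Let $z=\sum_{j\ge0}z_j2^j$ be a random $2$-adic integer with independent fair binary digits. Choose integers $1\le b_0\le b_1\le\cdots$ tending to infinity so slowly that
$$\sum_n2^{-\ell_n}=\infty,\qquad\text{where }\ell_n=b_n2^{b_{n+1}}.$$
It suffices to keep each value $b$ for $2^{b2^b}+1$ consecutive indices.

Cut the digits $z_0,z_1,\dots$ into consecutive blocks of lengths $\ell_0,\ell_1,\dots$. Regard block $n$ as the table of values of a map
$$\varphi_n:\{0,1\}^{b_{n+1}}\to\{0,1\}^{b_n}.$$
These maps are independent and uniformly random. By the second Borel–Cantelli lemma, almost surely infinitely many of them are constant. Hence there is a unique sequence of words $a_n\in\{0,1\}^{b_n}$ with
$$a_n=\varphi_n(a_{n+1})\qquad\text{for all }n\ge0. \tag{2}$$
Namely, $a_n$ is the constant value of $\varphi_n\circ\cdots\circ\varphi_m$ for all large $m$.

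The word $a_n$ depends only on $\varphi_n,\varphi_{n+1},\dots$, and thus only on digits in positions $\ge n$. Given $\varphi_{n+1},\varphi_{n+2},\dots$, it is a fixed entry of the table $\varphi_n$. So the $a_n$ are independent and uniformly distributed.

Let $E_n$ be the event that the words $a_n,\dots,a_{2n}$ consist entirely of zeros. Then $0<\mathbb P(E_n)\le2^{-n}$, so almost surely only finitely many $E_n$ occur. Let $N(z)$ be the largest $n$ for which $E_n$ occurs, or $0$ if there is none.

Fix a binary sequence $w_0w_1w_2\cdots$ that contains every finite word, and put
$$f(z)=w_{\,z\bmod 2^{N(z)}},\qquad x_i=f(z+i)\quad(i\in\mathbb Z).$$
Let $\mu$ be the law of $x$.

We discard the two null sets above, together with the countable set $\mathbb Z$. The remaining set of $z$ is closed under changing finitely many digits, and hence under adding integers.

### Invariance and ergodicity

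The map $z\mapsto x$ carries the odometer $z\mapsto z+1$ to the shift. The odometer is measure-preserving and ergodic, so $\mu$ is shift-invariant and ergodic. (Recall that an odometer-invariant event meets all residue classes modulo $2^n$ in equal measure. It is thus independent of the first $n$ digits for every $n$, and so has probability $0$ or $1$.)

### Full support

Let $u$ be a word. Since $\mathbb P(N\ge n)\ge\mathbb P(E_n)>0$ for all $n$, we can choose $n\ge1$ with $\mathbb P(N=n)>0$ such that $u$ occurs in $w_0\cdots w_{2^n-1}$.

The event $\{N=n\}$ depends only on digits in positions $\ge n$. So with positive probability both $N(z)=n$ and $z\equiv0\pmod{2^n}$. In that case $N(z+i)=n$ and $x_i=w_i$ for all $0\le i<2^n$. By shift invariance, $\mu([u])>0$.

### Convergence

Say that $z$ *reads* position $j$ if $j<N(z)$, or if $j$ lies in one of the table entries $\varphi_n(a_{n+1})$ used in (2). This notion has three properties.

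* **(a)** *Whether $j$ is read depends only on the digits above $j$.* This holds for the event $\{N>j\}$. If $j$ lies in table $n$, it also holds for the word $a_{n+1}$.
* **(b)** *Changing finitely many unread digits does not change $f(z)$.* The old sequence $(a_n)$ still solves (2). By uniqueness, $(a_n)$ and $N$ are unchanged, and so is $z\bmod2^N$.
* **(c)** *The numbers $\varepsilon_k=\sup_{j\ge k}\mathbb P(j\text{ is read})$ tend to $0$.* A position $j$ in table $n$ is read with probability at most $\mathbb P(N>j)+2^{-b_{n+1}}$.

Fix $k$, and let $c$ be the first position above $k$ with $z_c=0$. Adding an integer $0\le i<2^{k+1}$ to $z$ changes no digit above $c$.

We claim that *if $z$ reads no position in $[k,c]$, then $x\in S_k$.* For $0\le i<2^{k+1}$, let $z^{(i)}$ be $z$ with its digits below $k$ replaced by those of $z+i$. By (a), $z^{(i)}$ also reads no position in $[k,c]$. It differs from $z+i$ only in these positions, so (b) gives $x_i=f(z^{(i)})$. Since $z^{(i+2^k)}=z^{(i)}$ for $0\le i<2^k$, the claim follows.

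The event $\{c\ge j\}$ depends only on digits below $j$, so by (a) it is independent of whether $j$ is read. Therefore
$$1-\mu(S_k)\le\sum_{j\ge k}\mathbb P(c\ge j)\,\mathbb P(j\text{ is read})\le\left(1+1+\tfrac12+\tfrac14+\cdots\right)\varepsilon_k=3\varepsilon_k .$$
By (c) and (1), $F^t\mu\to\delta_0$. This proves Theorem 1. ∎

## 3. A weakly mixing example

We prove Theorem 2 by taking parities in a Poisson process. Poisson suspensions are a standard source of weakly mixing systems [4, 5]. Our base transformation is a randomized variant of the Hajian–Kakutani example [6]. Weakly mixing systems that are rigid along $(2^k)$ are known [5], but rigidity by itself concerns only the times $t=2^k$.

We use one standard fact [7]. A standard Borel space with a $\sigma$-finite atomless measure $\nu$ carries a *Poisson process* $\Pi$, unique in law. This is a random countable set whose restrictions to disjoint sets are independent, and for which $|\Pi\cap E|$ is Poisson with mean $\nu(E)$. In particular, $\mathbb P(\Pi\cap E\ne\emptyset)\le\nu(E)$.

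### The construction

For $\theta\in[1,2)$, call the digit positions $k_j=\lfloor4^j\theta\rfloor$, $j\ge0$, *marked*. Let $Y_\theta$ be the set of $2$-adic integers $z\notin\mathbb Z$ with only finitely many marked digits equal to $1$. Let $\nu_\theta$ be the product of counting measure on the finitely supported sequences of marked digits with the fair-coin measure on the unmarked digits. Put
$$Y=\{(\theta,z):z\in Y_\theta\},\qquad \nu=\int_1^2\nu_\theta\,d\theta,\qquad T(\theta,z)=(\theta,z+1).$$

Flipping a fixed finite set of digits preserves $\nu_\theta$. On the set where the lowest zero digit is in position $h$, adding $1$ flips the digits $0,\dots,h$. Hence the bijection $T$ preserves $\nu$.

Let $A\subset Y$ be the set where all marked digits vanish, so that $\nu(A)=1$. Let $\Pi$ be the Poisson process on $(Y,\nu)$, and let $\mu$ be the law of
$$x_i=|\Pi\cap T^{-i}A|\bmod2\qquad(i\in\mathbb Z).$$
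Since $T\Pi$ has the same law as $\Pi$, the measure $\mu$ is shift-invariant.

### Convergence

Fix $k\ge1$ and put
$$D=\bigcup_{0\le i<2^k}\left(T^{-i}A\,\triangle\,T^{-i-2^k}A\right).$$
If $\Pi$ misses $D$, then $x\in S_k$. Thus $1-\mu(S_k)\le\nu(D)$.

Fix $\theta$, and let $h=k_j$ be the first marked position $\ge k$. Let $B\subset Y_\theta$ be the set where the marked digits in positions $\ge h$ vanish. Then $\nu_\theta(B)=2^j$.

Suppose $(\theta,z)\in D$. Since $z+i$ and $z+i+2^k$ have the same digits below $k$, the list $z,z+1,\dots,z+2^{k+1}-1$ meets both $B$ and its complement. Adding $1$ can change membership in $B$ only through a carry into position $h$. So the list meets
$$B'=\{z'\in B: z'\equiv0\text{ or }-1\pmod{2^h}\},\qquad\text{where }\nu_\theta(B')=2^{j+1-h}.$$
The section of $D$ at $\theta$ therefore has measure at most $2^{k+1}\cdot2^{j+1-h}$.

Each possible value of $h$ determines $j$, because $4^j\le h<2\cdot4^j$. It arises for a set of $\theta$ of length at most $4^{-j}$. Since $2^j4^{-j}\le\sqrt{2/k}$, we obtain
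$$\nu(D)\le\sum_{h\ge k}2^{k+2-h}\sqrt{2/k}=8\sqrt{2/k}.$$
By (1), $F^t\mu\to\delta_0$.

### Weak mixing

Every forward $T$-orbit visits $A$ with density zero. Indeed, $z+i$ runs cyclically through the residues modulo every power of $2$. So for each $j$, its first $j$ marked digits all vanish for a proportion $2^{-j}$ of the integers $i$.

Fix $\ell\ge1$ and let $U=\bigcup_{0\le i<\ell}T^{-i}A$. This set has finite measure and is also visited with density zero. Dominated convergence on $U$ gives
$$\frac1M\sum_{i=0}^{M-1}\nu(U\cap T^{-i}U)\longrightarrow0. \tag{3}$$

Let $u,v$ be words of length $\ell$. The event $G=\{x\in[u]\}$ is determined by $\Pi\cap U$, and $H=\{\sigma^ix\in[v]\}$ is determined by $\Pi\cap T^{-i}U$. Let $H'$ be the event $H$ computed from $\Pi\setminus U$ in place of $\Pi$. Then $H'$ is independent of $G$, and $\mathbb P(H\triangle H')\le\nu(U\cap T^{-i}U)$. Hence
$$\bigl|\mu([u]\cap\sigma^{-i}[v])-\mu([u])\mu([v])\bigr|\le2\nu(U\cap T^{-i}U).$$
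By (3), the Cesàro means of the left side tend to zero. Thus $\mu$ is weakly mixing.

### Full support

The symbol $x_0$ is the parity of a Poisson variable of mean $1$, so it takes both values with positive probability.

For $\ell\ge1$, take $U$ as above and let $C=T^{-\ell}A\setminus U$. Note that $T^{-1}U\subset U\cup C$. If $C$ were null, then $T^{-i}U\subset U$ up to null sets for all $i\ge0$, contradicting (3). So $0<\nu(C)\le1$.

Condition on $\Pi\setminus C$. This fixes $x_0,\dots,x_{\ell-1}$, while $x_\ell$ is a fixed bit plus the parity of $|\Pi\cap C|$. Both values of $x_\ell$ therefore have positive conditional probability. By induction on $\ell$, every word has positive measure. This proves Theorem 2. ∎

**Remark.** Weak mixing cannot be improved to mixing. If $\mu$ is mixing and $p=\mu([1])\in(0,1)$, then $F^{2^k}\mu([1])=\mu(x_0\ne x_{2^k})\to2p(1-p)>0$.

## References

1. B. Hellouin de Menibus, V. Salo and I. Törmä, *Symbol frequencies in surjective cellular automata*, AUTOMATA 2025, Lecture Notes in Computer Science 15831, Springer, 2025, 154–170. Numbering follows arXiv:2504.06058.
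2. J. G. Propp and D. B. Wilson, *Exact sampling with coupled Markov chains and applications to statistical mechanics*, Random Structures & Algorithms 9 (1996), 223–252.
3. I. Benjamini, O. Schramm and D. B. Wilson, *Balanced Boolean functions that can be evaluated so that every input bit is unlikely to be read*, STOC 2005. arXiv:math/0410282.
4. E. Roy, *Poisson suspensions and infinite ergodic theory*, Ergodic Theory and Dynamical Systems 29 (2009). arXiv:0801.2667.
5. V. Bergelson, A. del Junco, M. Lemańczyk and J. Rosenblatt, *Rigidity and non-recurrence along sequences*, Ergodic Theory and Dynamical Systems 34 (2014). arXiv:1103.0905.
6. A. Hajian and S. Kakutani, *Example of an ergodic measure preserving transformation on an infinite measure space*, in Contributions to Ergodic Theory and Probability, Lecture Notes in Mathematics 160, Springer, 1970.
7. J. F. C. Kingman, *Poisson Processes*, Oxford University Press, 1993, Chapter 2.
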